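\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Mbar}{\overline{\mathcal{M}}_g}
\newcommand{\fD}{\mathfrak{D}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\mult}{mult}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Brill--Noether Characterization of K3 Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

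\begin{document}

\begin{abstract}
By theorems of Lazarsfeld and Shatova, the hyperplane sections of a Brill--Noether general K3 surface stay away from the Brill--Noether divisors of the moduli space of curves. We prove a converse in every genus $g\ge 13$ in which such divisors exist. Apart from scrolls, the only smooth projective surfaces whose general section is Brill--Noether general and whose sections with at most one node avoid a Brill--Noether divisor are Brill--Noether general K3 surfaces and their inner projections. We also show that a complete family of sections of a general K3 surface remains a family of sections of a K3 surface under deformation, and we bound the multiplicity of an effective divisor along the locus of K3 sections.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

K3 surfaces are the standard source of curves that behave like general ones in Brill--Noether theory. This paper asks whether any other surface behaves in the same way. We work over $\mathbb{C}$.

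\begin{definition}
A smooth curve $C$ of genus $g$ is \emph{Brill--Noether general} if $h^0(A)h^1(A)\le g$ for every line bundle $A$ on $C$. Following Mukai~\cite{Muk}, a K3 surface $X$ with a nef and big class $H$ of square $2g-2$ is \emph{Brill--Noether general} if $h^0(D_1)h^0(D_2)\le g$ whenever $H=D_1+D_2$ with $D_1,D_2>0$.
\end{definition}

The two notions are linked by the following theorem. Its hard implication, from the surface to the curve, is due to Lazarsfeld when $\Pic(X)=\mathbb{Z}H$ and to Shatova in general. Haburcak~\cite{Hab} has since given another proof.

\begin{theorem}[\cite{Laz,Sha}]\label{thm:LS}
Let $(X,H)$ be a quasi-polarized K3 surface and let $C\in|H|$ be a smooth curve. Then $C$ is Brill--Noether general if and only if $(X,H)$ is.
\end{theorem}

The striking point is that this holds for \emph{every} smooth member of a $g$-dimensional family, although Brill--Noether generality may fail in codimension one. Indeed, suppose that $g+1$ is composite and write
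\begin{equation*}
g+1=(r+1)(g-d+r)
\end{equation*}
with both factors at least $2$. Let $\fD\subset\Mbar$ be the closure of the divisorial part of the locus of smooth curves carrying a $g^r_d$. Eisenbud and Harris~\cite{EH} proved that
\begin{equation}\label{eq:EH}
[\fD]=c\Big((g+3)\lambda-\frac{g+1}{6}\delta_0-\sum_{i\ge1}i(g-i)\delta_i\Big),\qquad c>0 .
\end{equation}
It is well known that a Lefschetz pencil on a K3 surface has degree zero on this class; see, e.g., \cite{FP}. Our main result says that avoiding $\fD$ characterizes K3 surfaces.

\begin{theorem}\label{thm:main}
Let $g\ge13$ with $g+1$ composite. Let $Y\subset\PP^N$ be a smooth nondegenerate surface of sectional genus $g$ which is not a scroll. The following are equivalent.
\begin{enumerate}[label={\textup{(\alph*)}}]
\item\label{it:a} The general hyperplane section of $Y$ is Brill--Noether general, and no hyperplane section that is smooth or one-nodal lies in $\fD$.
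\item\label{it:b} There is a Brill--Noether general quasi-polarized K3 surface $(X,H)$ such that $Y$ is the blow-up of $X$ at finitely many distinct points (possibly none), and the hyperplane class of $Y$ is $H-\sum E_i$, where the $E_i$ are the exceptional curves.
\end{enumerate}
\end{theorem}

Scrolls must be excluded because all their smooth hyperplane sections are isomorphic. Nothing is assumed about the Kodaira dimension or the Picard group of $Y$.

We deduce Theorem~\ref{thm:main} from a statement about rational curves in $\Mbar$.

\begin{definition}\label{def:pencil}
A \emph{pencil} of genus $g$ is a relatively minimal semistable fibration $f\colon S\to\PP^1$ of genus $g$, with $S$ smooth, which has at least one singular fibre and no separating node in any fibre. Its \emph{degree} is $\lambda(f)=\deg f_*\omega_f$. The pencil is \emph{Brill--Noether general} if its general fibre is Brill--Noether general and its image in $\Mbar$ is disjoint from $\fD$.
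\end{definition}

We say that $f$ is a \emph{K3 pencil} on $(X,H)$ if there is a birational morphism from $S$ to the K3 surface $X$ which maps the general fibre isomorphically onto a curve in $|H|$.

\begin{theorem}\label{thm:pencils}
Let $g\ge13$ with $g+1$ composite, and let $f\colon S\to\PP^1$ be a Brill--Noether general pencil of genus $g$. Then exactly one of the following holds:
\begin{enumerate}[label={\textup{(\arabic*)}}]
\item $f$ is a K3 pencil on a Brill--Noether general K3 surface, and $\lambda(f)=g+1$;
\item $S$ is of general type, and $\lambda(f)\ge\frac43g-1$.
\end{enumerate}
Conversely, every K3 pencil on a Brill--Noether general K3 surface is Brill--Noether general.
\end{theorem}

Thus the Brill--Noether general pencils of least degree are exactly the K3 pencils on Brill--Noether general K3 surfaces. The proof starts from the fact that disjointness from $\fD$ forces
\begin{equation*}
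\chi(\cO_S)=2+\frac{t(g+1)}{12},\qquad K_S^2=\frac{(t-4)(g-1)}2
\end{equation*}
for an \emph{integer} $t$. The value $t=0$ gives K3 surfaces. If $t\neq0$ and $S$ is ruled or elliptic, the fibres have too small a gonality. If $S$ is of general type, then $p_g(S)$ is roughly $g/3$ or more, and this is incompatible with a very ample Brill--Noether general curve.

The second case of Theorem~\ref{thm:pencils} does occur, for instance for base changes of K3 pencils. Our last theorem shows that nothing new is obtained by deforming such families. Let $\mathcal{K}_g\subset\Mbar$ be the closure of the locus of curves in the polarization of a primitively polarized K3 surface.

\begin{theorem}\label{thm:rigid}
Let $g\ge13$ be arbitrary.
\begin{enumerate}[label={\textup{(\arabic*)}}]
\item\label{it:rigid} Let $(X,H)$ be a K3 surface of genus $g$ with $H$ ample. Assume that $\Pic(X)=\mathbb{Z}H$, or that $(X,H)$ is Brill--Noether general and $g\ge38$. Let $\mathcal{B}\to T$ be a family of smooth projective connected curves over a variety $T$, and let $\phi\colon\mathcal{B}\to\Mbar$ be a morphism. Suppose that for some $0\in T$ the map $\phi_0$ is induced by a nonconstant map from $B_0$ to the locus of nodal curves in $|H|$. Then for every $s$ in a neighbourhood of $0$ the map $\phi_s$ is induced by a map from $B_s$ to a linear system on a single K3 surface.
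\item\label{it:mult} Every effective divisor $D$ on the stack $\Mbar$ of class $a\lambda-\sum b_i\delta_i$ satisfies
\begin{equation*}
\mult_{\mathcal{K}_g}(D)\ \ge\ (6g+18)\,b_0-(g+1)\,a .
\end{equation*}
\end{enumerate}
\end{theorem}

Part~\ref{it:mult} is a quantitative form of the observation of Farkas and Popa~\cite{FP} that divisors of slope less than $6+12/(g+1)$ contain $\mathcal{K}_g$. For example, for $13\le g\le22$ every $n$-canonical divisor vanishes along $\mathcal{K}_g$ to order at least $n(23-g)$.

\begin{remark}
These results complement Theorem~\ref{thm:LS}, their proofs use only classical tools, and they fall short of a full converse in three respects. Theorem~\ref{thm:main} does not cover prime $g+1$. Its hypothesis involves one-nodal sections and not only smooth ones. Finally, we do not know whether every pencil in the second case of Theorem~\ref{thm:pencils} consists of curves on a K3 surface.

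The restriction on nodes in Definition~\ref{def:pencil} is necessary: the Du Val pencils of~\cite{ABFS} avoid $\fD$, have rational total space, and have one fibre with a separating node.
\end{remark}

Several ingredients are known. For odd $g$, the equality $K_f^2=6\frac{g-1}{g+1}\lambda(f)$ used below is the extremal case of Konno's slope inequality~\cite{Kon}. Inequality~\eqref{eq:basic} is the computation behind the bound $K_f^2\ge6(g-1)$ of Tan, Tu and Zamora~\cite{TTZ}. Theorem~\ref{thm:rigid} rests on a relative form of an exact sequence used by Beauville~\cite{Bea}, and on vanishing theorems of Totaro~\cite{Tot}.

Section~\ref{sec:prelim} collects the numerical facts about pencils. Section~\ref{sec:classes} treats the possible Kodaira dimensions of $S$ in turn. Theorems~\ref{thm:main} and~\ref{thm:pencils} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:rigid} in Section~\ref{sec:rigid}.

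\section{Preliminaries}\label{sec:prelim}

Let $f\colon S\to\PP^1$ be a pencil of genus $g$ with general fibre $F$. Write $\lambda=\lambda(f)$, and let $\delta>0$ be the total number of nodes of the fibres. Since $K_f=K_S+2F$, the Leray spectral sequence and Noether's formula give
\begin{equation}\label{eq:noether}
\chi(\cO_S)=\lambda-g+1,\qquad K_S^2+8(g-1)=K_f^2=12\lambda-\delta .
\end{equation}

\begin{lemma}\label{lem:t}
Assume that $g+1$ is composite and that $F$ is Brill--Noether general. Then $f$ is Brill--Noether general if and only if $(g+1)\delta=(6g+18)\lambda$. In this case $\lambda>0$, and there is an integer $t$ such that
\begin{equation}\label{eq:t}
\chi(\cO_S)-2=\lambda-(g+1)=\frac{t(g+1)}{12},\qquad K_S^2=\frac{(t-4)(g-1)}2 .
\end{equation}
\end{lemma}

\begin{proof}
The image of $\PP^1$ in $\Mbar$ is not contained in $\fD$, so it misses $\fD$ exactly when $\fD$ has degree zero on $\PP^1$. There are no separating nodes, so $\deg\delta_0=\delta$ and $\deg\delta_i=0$ for $i\ge1$. The first claim now follows from~\eqref{eq:EH}, and $\delta>0$ gives $\lambda>0$.

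Define a rational number $t$ by $\lambda=(g+1)(1+t/12)$. Then
\begin{equation*}
\delta=6\lambda+\frac{12\lambda}{g+1}=6\lambda+12+t,
\end{equation*}
so $t$ is an integer. Moreover, $K_f^2=6\frac{g-1}{g+1}\lambda=(g-1)(6+t/2)$. Substituting in~\eqref{eq:noether} gives~\eqref{eq:t}.
\end{proof}

We use Brill--Noether generality of the fibre in the following two forms.

\begin{lemma}\label{lem:BN}
Let $C$ be a Brill--Noether general curve of genus $g$.
\begin{enumerate}[label={\textup{(\arabic*)}}]
\item\label{it:deg} If $A$ is a line bundle with $h^0(A)\ge x+1\ge1$, then $\deg A\ge x+\frac{gx}{x+1}$.
\item\label{it:cover} If $C$ has a map of degree $n$ onto a curve of genus $b$, then $n(b+3)\ge g+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Riemann--Roch gives $x+g-\deg A\le h^1(A)\le g/(x+1)$, which is~\ref{it:deg}. A curve of genus $b$ has a map to $\PP^1$ of degree at most $(b+3)/2$. Composing, and applying~\ref{it:deg} with $x=1$, we get~\ref{it:cover}.
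\end{proof}

\begin{lemma}\label{lem:mult}
Let $\sigma\colon S\to S_0$ be a composition of $\nu$ blow-ups of points on smooth surfaces. Let $E_1,\dots,E_\nu$ be the total transforms of the exceptional curves, and set $m_i=F\cdot E_i$, $F_0=\sigma_*F$ and $K_0=K_{S_0}$. Then $m_i\ge1$ for all $i$, and
\begin{equation}\label{eq:mult}
F_0^2=\sum m_i^2,\qquad K_0\cdot F_0=2g-2-\sum m_i,\qquad K_0^2=K_S^2+\nu .
\end{equation}
\end{lemma}

\begin{proof}
By relative minimality, $F$ meets every $(-1)$-curve of $S$. Each $E_i$ contains such a curve and $F$ is nef, so $m_i\ge1$. The formulas follow from $F=\sigma^*F_0-\sum m_iE_i$ and $K_S=\sigma^*K_0+\sum E_i$, together with $F^2=0$ and $K_S\cdot F=2g-2$.
\end{proof}

\section{Surfaces with a Brill--Noether general pencil}\label{sec:classes}

The following assumptions are in force in this section.

\begin{setup}\label{setup}
Let $g\ge13$ with $g+1$ composite, and let $f\colon S\to\PP^1$ be a Brill--Noether general pencil of genus $g$ with general fibre $F$. Let $t$ be the integer of Lemma~\ref{lem:t}, and put
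\begin{equation*}
x=\chi(\cO_S)-2=\frac{t(g+1)}{12}.
\end{equation*}
\end{setup}

\subsection{Ruled surfaces}

\begin{proposition}\label{prop:ruled}
In Setup~\ref{setup} the surface $S$ has nonnegative Kodaira dimension.
\end{proposition}

\begin{proof}
Suppose that $S$ is birationally ruled, of irregularity $q$, and set $u=-t$. Since $\chi(\cO_S)=1-q$, we have
\begin{equation}\label{eq:q}
q+1=\frac{u(g+1)}{12}.
\end{equation}
Hence $u\ge1$, and then $q\ge1$ because $g\ge13$. Choose a birational morphism $\sigma\colon S\to S_0$ onto a $\PP^1$-bundle over a curve $B$ of genus $q$, and use the notation of Lemma~\ref{lem:mult}. Let $\Phi$ be the class of a ruling and let $n=F\cdot\Phi$ be the degree of $F\to B$. If $n=1$, then $q=g$ and $\lambda=0$ by~\eqref{eq:noether}, contrary to Lemma~\ref{lem:t}. So $n\ge2$.

The class $\Phi-E_i$ is represented by an effective divisor supported on a reducible fibre of $S\to B$, and $K_S\cdot(\Phi-E_i)=-1$. This divisor therefore contains a $(-1)$-curve, so $F\cdot(\Phi-E_i)\ge1$. Thus
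\begin{equation}\label{eq:range}
1\le m_i\le n-1 .
\end{equation}
On $S_0$ we can write $F_0\equiv-\frac n2K_{S_0/B}+e\Phi$ with $e\in\mathbb{Q}$. Since $K_{S_0/B}^2=0$, we get $F_0^2=2ne$ and $K_0\cdot F_0=n(2q-2)-2e$. Now~\eqref{eq:mult} and~\eqref{eq:range} give
\begin{equation*}
2g-2-n(2q-2)=\sum\frac{m_i(n-m_i)}n\ \ge\ \frac{n-1}{n}\,\nu .
\end{equation*}
On the other hand, $\nu=K_0^2-K_S^2=-8(q-1)+\frac12(u+4)(g-1)$. Hence
\begin{equation*}
\frac{(u+4)(g-1)}2\ \le\ \frac{2n(g-1)}{n-1}-2(q-1)\Big(\frac{n^2}{n-1}-4\Big)\ \le\ \frac{2n(g-1)}{n-1},
\end{equation*}
that is, $u(n-1)\le4$.

By Lemma~\ref{lem:BN}\ref{it:cover} and~\eqref{eq:q},
\begin{equation*}
g+2\le n(q+3)=\frac{nu(g+1)}{12}+2n .
\end{equation*}
If $n=2$, then $u\le4$ and this gives $g\le8$. If $n=3$, then $u\le2$ and it gives $g\le9$. Otherwise $n\in\{4,5\}$ and $u=1$, and it gives $g\le14$; but then $12$ divides $g+1$ by~\eqref{eq:q}. Each case contradicts $g\ge13$.
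\end{proof}

\subsection{Surfaces of nonnegative Kodaira dimension}

From now on $\sigma\colon S\to S_0$ is the minimal model, so $K_0$ is nef. By Lemma~\ref{lem:mult} we have $\nu\le\sum m_i$, and therefore
\begin{equation}\label{eq:basic}
0\ \le\ K_0^2+K_0\cdot F_0\ \le\ K_S^2+2g-2\ =\ \frac{t(g-1)}2\ =\ 6x-t .
\end{equation}
In particular $t\ge0$ and $x\ge0$.

\begin{proposition}\label{prop:K3}
In Setup~\ref{setup} the surface $S$ has Kodaira dimension zero if and only if $t=0$. In this case $f$ is a K3 pencil on a Brill--Noether general K3 surface.
\end{proposition}

\begin{proof}
A surface of Kodaira dimension zero has $\chi(\cO_S)\le2$, which forces $t=0$.

Conversely, let $t=0$. Then $K_0^2=K_0\cdot F_0=0$ by~\eqref{eq:basic}. So $\sum m_i=2g-2$ and $F_0^2>0$, and the Hodge index theorem gives $K_0\equiv0$. As $\chi(\cO_S)=2$, the surface $S_0$ is K3. Further, $\nu=-K_S^2=2g-2$, so all $m_i$ equal $1$ and $F_0^2=2g-2$. The irreducible curve $F_0$ thus has arithmetic genus $g$, and so it is isomorphic to $F$. Its class is nef and big, and $(S_0,F_0)$ is Brill--Noether general by Theorem~\ref{thm:LS}.
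\end{proof}

\begin{proposition}\label{prop:elliptic}
In Setup~\ref{setup} the surface $S$ does not have Kodaira dimension one.
\end{proposition}

\begin{proof}
Suppose it does. Then $t\ge1$ and $x\ge1$. Let $S_0\to B$ be the elliptic fibration, let $b$ be the genus of $B$, and let $n\ge1$ be the degree of $F\to B$. The canonical bundle formula and Lemma~\ref{lem:BN}\ref{it:cover} give
\begin{equation}\label{eq:ell}
K_0\cdot F_0\ \ge\ n(x+2b)\ \ge\ nx+2g+4-6n .
\end{equation}
By~\eqref{eq:basic} we have $nx\le K_0\cdot F_0<6x$, so $n\le5$. By~\eqref{eq:mult} we have $K_0\cdot F_0\le2g-2$, so~\eqref{eq:ell} yields $x\le6-6/n$, that is, $x\le4$. Comparing~\eqref{eq:ell} with~\eqref{eq:basic} once more, we obtain
\begin{equation*}
2g+4\ \le\ 6x+n(6-x)-t\ \le\ 30+x-t\ \le\ 33 .
\end{equation*}
Hence $g\in\{13,14\}$. But $g+1$ divides $12x$, which is impossible for these genera when $1\le x\le4$.
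\end{proof}

\begin{proposition}\label{prop:general}
In Setup~\ref{setup} assume that $S$ is of general type.
\begin{enumerate}[label={\textup{(\arabic*)}}]
\item\label{it:eff} If $h^0(K_S-F)>0$, then $x\ge(g+1)/3$.
\item\label{it:noneff} If $h^0(K_S-F)=0$, then $x\ge(g-6)/3$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case~\ref{it:eff} the class $K_0-F_0$ is effective. Intersecting it with the nef classes $K_0$ and $F_0$, we find
\begin{equation*}
K_0^2\ \ge\ K_0\cdot F_0\ \ge\ F_0^2\ \ge\ \sum m_i\ =\ 2g-2-K_0\cdot F_0 .
\end{equation*}
So $K_0^2+K_0\cdot F_0\ge2g-2$, and~\eqref{eq:basic} gives $t\ge4$, as required.

In case~\ref{it:noneff} the sections of $\sigma^*K_0$ restrict injectively to $F$. We have $p_g(S)\ge\chi(\cO_S)-1=x+1$, so Lemma~\ref{lem:BN}\ref{it:deg} gives $K_0\cdot F_0\ge x+gx/(x+1)$. Noether's inequality gives $K_0^2\ge2x-2$. Since $t\ge1$ and $x\ge1$ by Proposition~\ref{prop:K3}, we deduce from~\eqref{eq:basic} that
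\begin{equation*}
3x-2+\frac{gx}{x+1}<6x .
\end{equation*}
Therefore $g<3x+5+2/x\le3x+7$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:pencils}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:pencils}]
By Propositions~\ref{prop:ruled} and~\ref{prop:elliptic}, the Kodaira dimension of $S$ is $0$ or $2$. Since $\lambda=g+1+x$, Proposition~\ref{prop:K3} gives the first alternative in the former case, and Proposition~\ref{prop:general} gives the second in the latter.

For the converse, let $f$ be a K3 pencil on a Brill--Noether general K3 surface. Its general fibre is Brill--Noether general by Theorem~\ref{thm:LS}. The image of this fibre is smooth, so all $m_i$ in Lemma~\ref{lem:mult} equal $1$ and $K_S^2=2-2g$. From~\eqref{eq:noether} we get
\begin{equation}\label{eq:K3pencil}
\lambda=g+1,\qquad\delta=6g+18 ,
\end{equation}
and Lemma~\ref{lem:t} applies.
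\end{proof}

For embedded surfaces we need an upper bound on the geometric genus.

\begin{lemma}\label{lem:pg}
Let $L$ be a very ample divisor on a smooth surface $Y$, and let $C\in|L|$ be a smooth Brill--Noether general curve of genus $g\ge13$. Then $p_g(Y)\le g/4+1$. If $h^0(K_Y-L)=0$, then $p_g(Y)\le g/4$.
\end{lemma}

\begin{proof}
Put $A=\cO_C(L)$. A smooth plane curve of genus $g\ge13$ has degree $e\ge7$ and a pencil of degree $e-1<g/2+1$, so it is not Brill--Noether general. As $A$ is very ample, it follows that $h^0(A)\ge4$. Hence
\begin{equation*}
h^1(A)\le\frac g4,\qquad\deg A\ge\frac{3g}4+3 .
\end{equation*}
Then $h^0(A^2)\ge2\deg A-g+1>g/2$, so $h^1(A^2)\le1$. Also $h^1(A^i)=0$ for $i\ge3$ by degree. The exact sequences
\begin{equation*}
0\longrightarrow\cO_Y(K_Y-iL)\longrightarrow\cO_Y(K_Y-(i-1)L)\longrightarrow\omega_C\otimes A^{-i}\longrightarrow0
\end{equation*}
show that $p_g(Y)\le h^1(A)+h^0(K_Y-L)$ and $h^0(K_Y-L)\le\sum_{i\ge2}h^1(A^i)\le1$.
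\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L$ be the hyperplane class. By a theorem of Van de Ven~\cite{VdV}, the hyperplane sections of a smooth surface are numerically $2$-connected unless the surface is a scroll or $(\PP^2,\cO(2))$. So every one-nodal hyperplane section of $Y$ is irreducible, and hence stable.

Let $f\colon S\to\PP^1$ be obtained by blowing up the base points of a general Lefschetz pencil of hyperplane sections. It has singular fibres, because the dual variety of a smooth nonlinear surface is a hypersurface. Thus $f$ is a pencil in the sense of Definition~\ref{def:pencil}.

Assume~\ref{it:a}. Then $f$ is Brill--Noether general. Suppose that $S$ is of general type. The divisor $K_S-F$ is the pullback of $K_Y-L$ plus an effective exceptional divisor, so $h^0(K_S-F)=h^0(K_Y-L)$. Recall that $p_g(Y)\ge x+1$. By Proposition~\ref{prop:general},
\begin{equation*}
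p_g(Y)\ge\frac{g+4}3>\frac g4+1\quad\text{if }h^0(K_Y-L)>0,
\qquad
p_g(Y)\ge\frac g3-1>\frac g4\quad\text{if }h^0(K_Y-L)=0 .
\end{equation*}
Both contradict Lemma~\ref{lem:pg}.

By Theorem~\ref{thm:pencils}, $f$ is therefore a K3 pencil on a Brill--Noether general K3 surface $(X,H)$. The morphism $S\to X$ factors through $Y$, since $X$ is the minimal model of $Y$. All multiplicities $m_i$ equal $1$, so $L=H-\sum E_i$, where the $E_i$ are the total transforms of the exceptional curves of $Y\to X$. Each $E_i$ has degree $1$ with respect to the ample class $L$ and is therefore irreducible. So the points blown up are distinct, and~\ref{it:b} holds.

Assume~\ref{it:b}. A smooth hyperplane section meets each $E_i$ once, so it maps isomorphically to a curve in $|H|$. Hence $f$ is a K3 pencil on $(X,H)$, and it is Brill--Noether general by Theorem~\ref{thm:pencils}. Let $\Omega$ be the open set of hyperplanes whose section is smooth or one-nodal. It contains a general line of the dual projective space. The preimage of $\fD$ in $\Omega$ is either empty or a divisor, and it misses a general line. So it is empty, and~\ref{it:a} holds.
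\end{proof}

\section{On the rigidity of K3 families}\label{sec:rigid}

In this section $g\ge13$ is arbitrary. We use the following two results of Totaro~\cite{Tot}. For an ample class $H$ on a K3 surface $X$ one has
\begin{equation}\label{eq:bott}
H^1(X,\Omega_X(H))=0
\end{equation}
in each of these cases:
\begin{itemize}
\item $\Pic(X)=\mathbb{Z}H$ and $H^2\ge24$;
\item $H^2\ge74$ and there is no curve $E\subset X$ with $E^2=0$ and $H\cdot E\le4$.
\end{itemize}
If $g\ge38$, such a curve $E$ would give $h^0(E)h^0(H-E)\ge2(g-3)>g$. So~\eqref{eq:bott} holds under either hypothesis of Theorem~\ref{thm:rigid}\ref{it:rigid}.

Fix $(X,H)$ satisfying~\eqref{eq:bott}. Let $U$ be a connected affine \'etale chart of the moduli stack of polarized K3 surfaces at $(X,H)$, so small that~\eqref{eq:bott} holds at all its points. Let $P\to U$ be the open set of nodal curves (smooth ones included) in the relative linear system. It is smooth and irreducible of dimension $g+19$. Its curves are stable, since their dualizing sheaves are ample, so we have a morphism
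\begin{equation*}
m\colon P\longrightarrow\Mbar .
\end{equation*}
Write $P_X\subset|H|$ for the fibre of $P$ over $(X,H)$.

\begin{proposition}\label{prop:normal}
The morphism $m$ is unramified, and its normal bundle $\mathcal{N}$ satisfies
\begin{equation*}
\mathcal{N}|_{P_X}\cong H^0(X,\Omega_X(H))^\vee\otimes\cO_{P_X}(-1)\cong\cO_{P_X}(-1)^{\oplus(2g-22)} .
\end{equation*}
The same holds on every other fibre of $P\to U$.
\end{proposition}

\begin{proof}
Let $\mathcal{C}\subset X\times P_X$ be the universal curve, so that $\cO(\mathcal{C})=\cO_X(H)\boxtimes\cO(1)$. Let $p$ and $\pi$ be the projections to $X$ and $P_X$. Consider the complexes
\begin{equation*}
\mathcal{T}=\big[\,p^*T_X\to\cO_{\mathcal{C}}(\mathcal{C})\,\big],\qquad
\mathcal{T}'=\big[\,p^*T_X|_{\mathcal{C}}\to\cO_{\mathcal{C}}(\mathcal{C})\,\big],
\end{equation*}
placed in degrees $0$ and $1$. Over a point $C\in P_X$, the first governs deformations of the pair $(X,C)$. The second computes $\Ext^\bullet(\Omega_C,\cO_C)$ and governs deformations of $C$.

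On each fibre both complexes have hypercohomology only in degree $1$. For $\mathcal{T}'$ this holds because $C$ is stable. For $\mathcal{T}$ it holds because $H^0(T_X)=H^2(T_X)=0$ and the map $H^1(T_X)\to H^1(\cO_C(C))\cong H^2(\cO_X)$, being the cup product with $c_1(H)$, is surjective. Therefore
\begin{equation*}
R^1\pi_*\mathcal{T}=T_P|_{P_X},\qquad R^1\pi_*\mathcal{T}'=m^*T_{\Mbar}|_{P_X},
\end{equation*}
and the natural map between them is $dm$. The exact sequence
\begin{equation*}
0\longrightarrow T_X(-H)\boxtimes\cO(-1)\longrightarrow\mathcal{T}\longrightarrow\mathcal{T}'\longrightarrow0
\end{equation*}
now gives
\begin{equation*}
0\to H^1(T_X(-H))\otimes\cO(-1)\to T_P|_{P_X}\xrightarrow{\ dm\ }m^*T_{\Mbar}|_{P_X}\to H^2(T_X(-H))\otimes\cO(-1)\to0 .
\end{equation*}
By Serre duality and~\eqref{eq:bott}, the first term vanishes and $H^2(T_X(-H))\cong H^0(\Omega_X(H))^\vee$. The rank of the last term is $(3g-3)-(g+19)$. The argument applies at every point of $U$.
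\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
\ref{it:rigid} Let $\psi\colon B_0\to P_X$ be the nonconstant map inducing $\phi_0$, and put $Z=\mathcal{B}\times_{\Mbar}P$. The morphism $Z\to\mathcal{B}$ is quasi-projective and unramified, and $\psi$ is a section of it over $B_0$. The sections over the fibres of $\mathcal{B}\to T$ are parametrized by a scheme $\Sigma$, locally of finite type over $T$. We claim that $\Sigma\to T$ is \'etale at $[\psi]$.

Let $(R,\mathfrak{m})$ be an Artinian local $\mathbb{C}$-algebra with residue field $\mathbb{C}$, and let $\Spec R\to T$ be supported at $0$. We must show that $\psi$ extends uniquely over $\mathcal{B}_R$. A section of an unramified morphism is an open immersion, so $\psi(B_0)$ defines an open subscheme $Z'\subset Z_R$. The morphism $Z'\to\mathcal{B}_R$ is an isomorphism modulo $\mathfrak{m}$. It is thus a closed immersion, with ideal $J\subset\mathfrak{m}\cO_{\mathcal{B}_R}$, and it suffices to prove that $J=0$.

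By base change, $J/J^2$ is a quotient of the pullback of $\mathcal{N}^\vee$. Since $J^2\subset\mathfrak{m}J$, the sheaf $J/\mathfrak{m}J$ is a quotient of $\psi^*\mathcal{N}^\vee$. If $J\ne0$, take the largest $j$ with $J\subset\mathfrak{m}^j\cO_{\mathcal{B}_R}$. Using the flatness of $\mathcal{B}_R$ over $R$, we obtain a nonzero map
\begin{equation*}
\psi^*\cO(1)^{\oplus(2g-22)}\cong\psi^*\mathcal{N}^\vee\longrightarrow J/\mathfrak{m}J\longrightarrow(\mathfrak{m}^j/\mathfrak{m}^{j+1})\otimes\cO_{B_0}.
\end{equation*}
This is impossible, as $\psi^*\cO(1)$ has positive degree. The claim follows.

So the image of $\Sigma$ contains a neighbourhood of $0$, and for $s$ in this neighbourhood $\phi_s$ lifts to a map $B_s\to P$. Its composition with $P\to U$ is constant, because $B_s$ is proper and connected and $U$ is affine. Hence $B_s$ maps to the linear system of a single K3 surface.

\ref{it:mult} Take $(X,H)$ with $\Pic(X)=\mathbb{Z}H$, so that $m(P)$ is dense in $\mathcal{K}_g$. Let $\mu=\mult_{\mathcal{K}_g}(D)$. \'Etale locally, $m$ is a closed embedding of smooth varieties. The leading terms along $P$ of the local equations of $D$ therefore glue to a nonzero section of
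\begin{equation*}
m^*\cO(D)\otimes\Sym^\mu\mathcal{N}^\vee .
\end{equation*}
Restrict this section to a general Lefschetz pencil in a very general fibre of $P\to U$. Such pencils sweep out a dense subset of $P$, so the restriction is nonzero. All members of the pencil are irreducible, so by~\eqref{eq:K3pencil} and Proposition~\ref{prop:normal} the restricted bundle is a direct sum of line bundles of degree
\begin{equation*}
(g+1)a-(6g+18)b_0+\mu .
\end{equation*}
This number must be nonnegative, which is the required inequality.
\end{proof}

\end{document}
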